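\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{titlesec}
\titlelabel{\thetitle.~}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opcop}{\mathrm{op,cop}}

\title{A short proof of the structure theorems for\\ iterated Hopf Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an iterated Hopf Ore extension (IHOE) of a field $\Bbbk$ of characteristic zero. Yu and Zhou proved that the Hopf subalgebras and Hopf quotients of $H$ are IHOEs, and that its one-sided coideal subalgebras are iterated Ore extensions. We give a short, self-contained proof of these theorems. The required towers are obtained by intersecting or projecting the defining tower of $H$, and a single application of the binomial formula handles subalgebras and quotients alike. No PBW machinery or correspondence theorem is needed. With a small addition, the argument for subalgebras works in every characteristic.
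\end{abstract}

\section{Introduction}

A Hopf algebra whose coradical is the base field is called \emph{connected}. In characteristic zero, the connected Hopf algebras of finite Gelfand--Kirillov (GK) dimension generalize both the enveloping algebras of finite-dimensional Lie algebras and the coordinate rings of unipotent groups. Those of GK-dimension at most four over an algebraically closed field were classified in \cite{Zh13,WZZ15}.

Many examples can be built by adjoining one variable at a time. Following Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ15}, a Hopf algebra $H$ is an \emph{iterated Hopf Ore extension} (\emph{IHOE}) of $\Bbbk$ if it has a tower of Hopf subalgebras
\begin{equation}\label{tower}
\Bbbk=H_0\subset H_1\subset\cdots\subset H_\ell=H,
\qquad H_i=H_{i-1}[x_i;\sigma_i,\delta_i].
\end{equation}
Zhou, Shen and Lu \cite{ZSL20} found such a tower in every connected graded Hopf algebra of finite GK-dimension. Relative versions for homogeneous Hopf subalgebras and homogeneous coideal subalgebras appear in \cite{LZ23,Zh24}. Without any grading, Yu and Zhou \cite[Theorems 1.1 and 1.3]{YZ26} established the two results below, which are the subject of this paper.

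\begin{thm}[Theorems \ref{thm-sub} and \ref{thm-quot}]\label{main-1}
If $H$ is an IHOE of $\Bbbk$, then so are all Hopf subalgebras of $H$ and all quotients of $H$ by Hopf ideals.
\end{thm}

\begin{thm}[Theorem \ref{thm-sub}]\label{main-2}
Suppose that $A$ is a left (resp.\ right) coideal subalgebra of an IHOE $H$ of $\Bbbk$. Then $A$ is reached from $\Bbbk$ by exactly $\GKdim A$ successive Ore extensions, all of whose terms are left (resp.\ right) coideal subalgebras of $H$.
\end{thm}

The proof in \cite{YZ26} treats all the variables $x_i$ at once. It assigns weights to them, introduces several orders on words, and estimates the products and coproducts of ordered monomials. Kharchenko's thin replacements \cite{Kh07} then give an inheritance theorem for PBW generators, from which the subalgebra statements follow. Quotients require in addition Masuoka's correspondence \cite{Ma91} and a reordering of the PBW generators.

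We work instead with one step $T=R[x;\sigma,\delta]$ of the tower, and never look at monomials in $R$. Since $x$ is primitive modulo $R\otimes R$, the binomial formula shows that the action of $T^*$ on $T$ can differentiate the leading term of
\[
a=rx^n+(\text{lower terms}),\qquad 0\neq r\in R,\quad n\geq1.
\]
Since $R$ is connected, the same action can replace $r$ by $1$. So some functional sends $a$ into $x+R$. When $a$ lies in a right coideal subalgebra, this produces an Ore variable for that subalgebra. When $a=0$ is a relation of least degree in a Hopf quotient, it shows that the image of $x$ already lies in the image of $R$. The towers in both theorems are therefore the obvious ones: $A\cap H_i$ for a subalgebra $A$, and $\pi(H_i)$ for a quotient map $\pi$. We assume only textbook facts about Ore extensions and Hopf algebras. The general PBW inheritance theorem and the classification algorithm of \cite{YZ26} are neither used nor reproved.

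Several ingredients have precedents. Extracting generators of a coideal subalgebra from the coproduct of a leading term is Kharchenko's idea \cite[Section 4]{Kh07}, and our Lemma \ref{key} is a one-variable counterpart of \cite[Corollary 3.10]{YZ26}. What is different here is that the lemma has arbitrary coefficients in $R$ and applies to relations as well as to elements. Its use on relations extends the classical proof that the powers of a nonzero primitive element are linearly independent. The chain $\pi(H_i)$ and the conditions \eqref{elementary} also occur in the work of Xiong and Hu on restricted enveloping algebras \cite[proof of Theorem 1.1]{XH26}. Li and Zhou \cite[Proposition 3.9]{LZ23} give a related one-step result, for Hopf subalgebras of GK-codimension one. Finally, the form of $\Delta(x_i)$, the fact that $\sigma_i$ is a winding automorphism, and the connectedness of IHOEs are known \cite{BOZZ15,Hu20,BZ22}. We include short proofs of all three.

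Section \ref{sec-prelim} collects the background. Section \ref{sec-step} contains the one-step argument, and Section \ref{sec-ihoe} applies it along the tower \eqref{tower}.

\paragraph{Notation and conventions.}
The field $\Bbbk$ has characteristic zero, except in Remark \ref{char-p}, and need not be algebraically closed. Subalgebras contain $1$. We write $\Delta$, $\varepsilon$, $S$ for the structure maps of a Hopf algebra, with $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. A subspace $V$ of a Hopf algebra $T$ is a \emph{right} (resp.\ \emph{left}) \emph{coideal} if $\Delta(V)\subseteq V\otimes T$ (resp.\ $\Delta(V)\subseteq T\otimes V$).

\section{Preliminaries}\label{sec-prelim}

This section lists the facts we need about Ore extensions and about the action of the dual of a Hopf algebra.

\subsection{Ore extensions}

Suppose that an algebra $T$ is free as a left module over a subalgebra $R$, with basis $1,x,x^2,\dots$, and that $xR\subseteq Rx+R$. Write
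\[
xr=\sigma(r)x+\delta(r),\qquad r\in R.
\]
The identity $x(rs)=(xr)s$ shows that $\sigma$ is an algebra endomorphism of $R$ and that $\delta$ is a $\sigma$-derivation. When $\sigma$ is bijective, $T$ is an \emph{Ore extension} of $R$, written $T=R[x;\sigma,\delta]$. An \emph{iterated Ore extension} of $\Bbbk$ is obtained from $\Bbbk$ by finitely many such steps. Degrees and leading coefficients always refer to the left basis $\{x^j\}$. The following properties of $T=R[x;\sigma,\delta]$ are standard.
\begin{enumerate}
\item[(O1)] The powers of $x$ are also a basis of $T$ as a right $R$-module, and $T^{\op}$ is an Ore extension of $R^{\op}$ in the variable $x$.
\item[(O2)] For any algebra $E$, we have $T\otimes E=(R\otimes E)[x\otimes1;\sigma\otimes\id,\delta\otimes\id]$. Hence a tensor product of two iterated Ore extensions of $\Bbbk$ is again one.
\item[(O3)] If $R$ is a domain, then $\deg(ab)=\deg a+\deg b$ for nonzero $a,b\in T$. By induction, an iterated Ore extension of $\Bbbk$ is a domain in which $ab=1$ forces $a,b\in\Bbbk$.
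\end{enumerate}

A linear endomorphism is \emph{locally finite} if every vector lies in a finite-dimensional stable subspace. The next lemma is known (see \cite[Lemma 2.2]{HK96}), and serves only to count the steps in a tower.

\begin{lemma}\label{gk}
Let $A=B[z;\sigma,\delta]$, where the algebra $B$ is finitely generated and $\sigma$ is locally finite. Then $\GKdim A=\GKdim B+1$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $\sigma$-stable generating subspace $V$ of $B$ with $1\in V$, and $c\geq1$ with $\delta(V)\subseteq V^c$. The Leibniz rule gives $zV^j\subseteq V^jz+V^{j+c}$. For $W=V+\Bbbk z$, it follows by induction that $W^j\subseteq\bigoplus_{i\leq j}V^{cj}z^i$. Also $\bigoplus_{i\leq j}V^jz^i\subseteq W^{2j}$. Thus
\[
\dim W^j\leq(j+1)\dim V^{cj},\qquad (j+1)\dim V^j\leq\dim W^{2j}.
\]
Now take $\limsup_{j\to\infty}\log_j$ in both inequalities.
\end{proof}

\subsection{The action of the dual algebra}

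A Hopf algebra $R$ is a left module over the convolution algebra $R^*$ by
\[
f\hit r=(\id\otimes f)\Delta(r)=\sum r_{(1)}f(r_{(2)}),
\]
and $\varepsilon$ acts as the identity. The submodules are the right coideals, and each $R^*\hit r$ is finite-dimensional. The coradical is the sum of the simple right coideals. So $R$ is connected exactly when every nonzero right coideal contains $1$, that is, when
\begin{equation}\label{connected}
\text{for every nonzero } r\in R \text{ there is } f\in R^* \text{ with } f\hit r=1.
\end{equation}
Connectedness will be used and verified only in this form.

If $\chi\colon R\to\Bbbk$ is an algebra map, then $r\mapsto\chi\hit r$ is an algebra automorphism, with inverse $r\mapsto(\chi\circ S)\hit r$. It is called a \emph{winding automorphism}. By the above, it is locally finite and maps every right coideal onto itself.

\section{Extensions by one element}\label{sec-step}

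This section proves the proposition behind both main theorems. Its hypotheses include no freeness, so that they are preserved by Hopf quotients.

\begin{definition}
Let $R$ be a Hopf subalgebra of a Hopf algebra $T$, and let $x\in T$. We call $T$ an \emph{elementary extension} of $R$ with generator $x$ if
\begin{equation}\label{elementary}
T=\sum_{j\geq0}Rx^j,\qquad xR\subseteq Rx+R,\qquad
\Delta(x)\in x\otimes1+1\otimes x+R\otimes R.
\end{equation}
In this situation, put $F_n=\sum_{j=0}^nRx^j$ for $n\geq0$, and $F_{-1}=0$.
\end{definition}

\begin{prop}\label{step}
Let $T$ be an elementary extension of a connected Hopf algebra $R$, with generator $x\notin R$.
\begin{enumerate}
\item[\textup{(1)}] $T$ is connected, and $T=R[x;\sigma,\delta]$ with $\sigma$ a winding automorphism of $R$.
\item[\textup{(2)}] Let $A$ be a right coideal subalgebra of $T$, and let $B=A\cap R$. Then either $A=B$, or $A=B[z;\sigma|_B,\delta']$ for some $z\in x+R$ and some $\sigma|_B$-derivation $\delta'$ of $B$.
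\end{enumerate}
\end{prop}

Both parts come from one computation, which we carry out first.

\begin{lemma}\label{key}
Let $T$ be an elementary extension of $R$ with generator $x$, and let $a\in rx^n+F_{n-1}$ with $r\in R$. Suppose that $0\leq m\leq n$ and that $1,x,\dots,x^m$ are left linearly independent over $R$. Then for each $f\in R^*$ there is $\phi\in T^*$ such that
\[
\phi\hit a\ \in\ \binom nm\,(f\hit r)\,x^{n-m}+F_{n-m-1}.
\]
\end{lemma}

\begin{proof}
Since $xR\subseteq F_1$, we have $F_iF_j\subseteq F_{i+j}$. So the spaces $G_l=\sum_{i+j\leq l}F_i\otimes F_j$ form an algebra filtration of $T\otimes T$. We have $\Delta(R)\subseteq G_0$ and $\Delta(x)\in x\otimes1+1\otimes x+G_0$, and hence $\Delta(F_l)\subseteq G_l$. As $x\otimes1$ and $1\otimes x$ commute, the binomial formula gives
\[
\Delta(a)\ \in\ \sum_{j=0}^n\binom nj\Delta(r)\,(x^{n-j}\otimes x^j)+G_{n-1}.
\]
By the independence hypothesis, we can choose $\phi\in T^*$ with $\phi(F_{m-1})=0$ and $\phi(sx^m)=f(s)$ for all $s\in R$. The map $\id\otimes\phi$ kills the terms with $j<m$. It sends $G_{n-1}$ and the terms with $j>m$ into $F_{n-m-1}$. It sends the term with $j=m$ to $\binom nm(f\hit r)x^{n-m}$.
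\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
(1) Suppose that the powers of $x$ are left linearly dependent over $R$. Take the least $n$ such that $0\in rx^n+F_{n-1}$ for some nonzero $r\in R$. Then $n\geq1$, and $1,\dots,x^{n-1}$ are independent. By \eqref{connected}, choose $f$ with $f\hit r=1$. Lemma \ref{key}, with $a=0$ and $m=n-1$, gives $0\in nx+R$. This contradicts $x\notin R$.

So the powers of $x$ form a left basis of $T$ over $R$, and $xr=\sigma(r)x+\delta(r)$ for an algebra endomorphism $\sigma$ and a $\sigma$-derivation $\delta$. Apply $\Delta$ to this relation, and compare the coefficients of $1\otimes x$ in the left $R\otimes R$-basis $\{x^i\otimes x^j\}$ of $T\otimes T$. The result is
\[
(\id\otimes\sigma)\Delta(r)=\Delta(\sigma(r)).
\]
Applying $\id\otimes\varepsilon$ gives $\sigma(r)=(\varepsilon\circ\sigma)\hit r$. Thus $\sigma$ is a winding automorphism, and $T=R[x;\sigma,\delta]$.

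If $0\neq a\in T$ has degree $n$ and leading coefficient $r$, then Lemma \ref{key}, with $m=n$ and $f\hit r=1$, gives $\phi\hit a=1$. Hence $T$ is connected.

(2) Assume $A\neq B$. Then $A$ contains an element of degree $n\geq1$, with leading coefficient $r$, say. Apply Lemma \ref{key} with $m=n-1$ and $f\hit r=1$. Since $A$ is stable under $T^*$, it meets $nx+R$. Dividing by $n$, we obtain $z\in A\cap(x+R)$.

Now let $a$ be any nonzero element of $A$, with degree $n$ and leading coefficient $r$. Lemma \ref{key}, with $m=n$ and $f=\varepsilon$, shows that $r\in A\cap R=B$. As $z^n\in x^n+F_{n-1}$, we get $a-rz^n\in A\cap F_{n-1}$. By induction on the degree, the powers of $z$ span $A$ as a left $B$-module. They are independent because they are monic of distinct degrees.

Finally, $\Delta(B)\subseteq(A\otimes T)\cap(R\otimes R)=B\otimes R$. So $B$ is a right coideal of $R$, and $\sigma(B)=B$. For $b\in B$, the element $\delta'(b)=zb-\sigma(b)z$ lies in $A\cap R=B$. Therefore $A=B[z;\sigma|_B,\delta']$.
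\end{proof}

\section{Iterated Hopf Ore extensions}\label{sec-ihoe}

Fix an IHOE $H$ of $\Bbbk$ with a tower \eqref{tower}. We check that Proposition \ref{step} applies to each step, and then deduce the main theorems. Reversing both the product and the coproduct of $H$ gives a Hopf algebra $H^{\opcop}$ with the same antipode. By (O1), it is an IHOE with the same tower and the same variables.

\subsection{The steps of the tower}

The definition \eqref{tower} imposes no condition on $\Delta(x_i)$. The form of this coproduct was found in \cite[Proposition 2.8]{BOZZ15}; see also \cite{Hu20,BZ22}. The degree argument below is modelled on the one used for $S(x)$ in \cite[Section 2.3]{BOZZ15}.

\begin{prop}\label{tower-elementary}
For $1\leq i\leq\ell$, the Hopf algebra $H_i$ is connected and is an elementary extension of $H_{i-1}$ with generator $x_i$.
\end{prop}

\begin{proof}
Write $T=H_i$, $R=H_{i-1}$, $x=x_i$ and $\sigma=\sigma_i$. Only the last condition in \eqref{elementary} needs proof. Put $D=R\otimes T$, $y=x\otimes1$ and $u=\Delta(x)$. By (O2), $D$ is an iterated Ore extension of $\Bbbk$, and $T\otimes T$ is an Ore extension of $D$ in the variable $y$. Since $T=\sum_jx^jR$, and $D$ contains both $\Delta(R)$ and $1\otimes T$, the antipode axiom gives
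\[
y=\sum\Delta(x_{(1)})\bigl(1\otimes S(x_{(2)})\bigr)\ \in\ \sum_{j\geq0}u^jD.
\]
Write $y=\sum_{j=0}^qu^jc_j$ with $c_j\in D$ and $c_q\neq0$. As $y\notin D$, we have $q\geq1$ and $\deg u\geq1$, where degrees are taken in $y$. By (O3), $1=q\deg u$. So $q=1$ and $u\in ty+D$ for some $t\in D$. Comparing leading coefficients gives $t\cdot(\sigma\otimes\id)(c_1)=1$, and hence $t\in\Bbbk$ by (O3). Applying $\id\otimes\varepsilon$ to $u$ gives $x\in tx+R$, so $t=1$.

We have shown that $\Delta(x)\in x\otimes1+R\otimes T$. The same statement for $H^{\opcop}$ reads $\Delta(x)\in1\otimes x+T\otimes R$. Therefore
\[
\Delta(x)-x\otimes1-1\otimes x\ \in\ (R\otimes T)\cap(T\otimes R)=R\otimes R.
\]
Connectedness now follows from Proposition \ref{step}(1) by induction, starting from $H_0=\Bbbk$.
\end{proof}

\subsection{Hopf subalgebras and coideal subalgebras}

The next result contains Theorem \ref{main-2} and the first half of Theorem \ref{main-1}.

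\begin{thm}\label{thm-sub}
Let $A$ be a right coideal (resp.\ left coideal, resp.\ Hopf) subalgebra of $H$, and put $A_i=A\cap H_i$. Then
\[
\Bbbk=A_0\subseteq A_1\subseteq\cdots\subseteq A_\ell=A
\]
is a chain of subalgebras of $H$ of the same type. For each $i\geq1$, either $A_i=A_{i-1}$, or $A_i$ is an Ore extension of $A_{i-1}$ in a variable $z_i\in x_i+H_{i-1}$. The number of strict inclusions is $\GKdim A$.
\end{thm}

\begin{proof}
Let $A$ be a right coideal subalgebra. Then
\[
\Delta(A_i)\subseteq(A\otimes H)\cap(H_i\otimes H_i)=A_i\otimes H_i,
\]
so $A_i$ is a right coideal subalgebra of $H_i$, and hence of $H$. Moreover, $A_i\cap H_{i-1}=A_{i-1}$. By Propositions \ref{tower-elementary} and \ref{step}(2), each strict inclusion $A_{i-1}\subset A_i$ is an Ore extension in a variable $z_i\in x_i+H_{i-1}$. Its automorphism is the restriction of a winding automorphism, so it is locally finite. Inductively, each $A_i$ is finitely generated, and Lemma \ref{gk} shows that each strict inclusion raises the GK-dimension by one.

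If $A$ is a left coideal subalgebra, apply this to $A^{\op}\subseteq H^{\opcop}$ and use (O1). If $A$ is a Hopf subalgebra, the right coideal case applies, and each $A_i$ is a Hopf subalgebra because it is an intersection of two Hopf subalgebras.
\end{proof}

\subsection{Hopf quotients}

The second half of Theorem \ref{main-1} needs only part (1) of Proposition \ref{step}.

\begin{thm}\label{thm-quot}
Let $\pi\colon H\to J$ be a surjective homomorphism of Hopf algebras, and put $J_i=\pi(H_i)$. For each $i\geq1$, either $J_i=J_{i-1}$, or $J_i$ is an Ore extension of $J_{i-1}$ in the variable $\pi(x_i)$. In particular, $J$ is an IHOE of $\Bbbk$.
\end{thm}

\begin{proof}
The $J_i$ are Hopf subalgebras of $J$, with $J_0=\Bbbk$ and $J_\ell=J$. The conditions \eqref{elementary} are preserved by $\pi$. So, by Proposition \ref{tower-elementary}, $J_i$ is an elementary extension of $J_{i-1}$ with generator $\pi(x_i)$. Assume inductively that $J_{i-1}$ is connected. If $\pi(x_i)\in J_{i-1}$, then $J_i=J_{i-1}$. Otherwise, by Proposition \ref{step}(1), $J_i$ is connected and is an Ore extension of $J_{i-1}$ in the variable $\pi(x_i)$. Deleting repetitions from the chain $(J_i)$ leaves a tower of the form \eqref{tower}.
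\end{proof}

This completes the proofs of Theorems \ref{main-1} and \ref{main-2}.

\begin{remark}\label{char-p}
The characteristic was used only for the two divisions by $n$ in the proof of Proposition \ref{step}. In characteristic $p>0$, Theorem \ref{thm-quot} is false, as $\Bbbk[x]/(x^p)$ with $x$ primitive shows. Theorem \ref{thm-sub} remains true, except that $z_i$ may have degree greater than one in $x_i$.

To see this, take $T=H_i$, $R=H_{i-1}$ and $x=x_i$. The powers of $x$ are independent by definition, so the first division is not needed. To replace the second, let $A\not\subseteq R$ be a right coideal subalgebra of $T$. Let $N$ be the set of degrees of its nonzero elements, and let $d$ be the least positive member of $N$. By Lemma \ref{key} and \eqref{connected}, if $n\in N$ and $\binom ne\neq0$ in $\Bbbk$, then $A$ contains a monic element of degree $e$. Hence $A$ contains a monic element $z$ of degree $d$. By the minimality of $d$, we also have $(1+t)^d=1+t^d$ in the polynomial ring $\Bbbk[t]$.

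Now let $n=qd+e\in N$ with $0\leq e<d$. The coefficient of $t^e$ in $(1+t)^n=(1+t^d)^q(1+t)^e$ is $1$. So $e\in N$, which forces $e=0$. Thus $d$ divides every member of $N$, and the last two paragraphs of the proof of Proposition \ref{step}(2), with $z^{n/d}$ and $\sigma^d$ in place of $z^n$ and $\sigma$, give $A=B[z;\sigma^d|_B,\delta']$. Consequently, Theorem \ref{main-2} and the subalgebra half of Theorem \ref{main-1} hold over every field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BOZZ15}
K.~A. Brown, S. O'Hagan, J.~J. Zhang and G. Zhuang,
\emph{Connected Hopf algebras and iterated Ore extensions},
J. Pure Appl. Algebra \textbf{219} (2015), 2405--2433.

\bibitem{BZ22}
K.~A. Brown and J.~J. Zhang,
\emph{Iterated Hopf Ore extensions in positive characteristic},
arXiv:2004.14702.

\bibitem{Hu20}
H. Huang,
\emph{Hopf Ore extensions},
arXiv:1902.02237.

\bibitem{HK96}
C. Huh and C.~O. Kim,
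\emph{Gelfand--Kirillov dimension of skew polynomial rings of automorphism type},
Comm. Algebra \textbf{24} (1996), 2317--2323.

\bibitem{Kh07}
V.~K. Kharchenko,
\emph{On right coideal subalgebras},
arXiv:math/0702504.

\bibitem{LZ23}
C.-C. Li and G.-S. Zhou,
\emph{The structure of connected (graded) Hopf algebras revisited},
arXiv:2109.01882.

\bibitem{Ma91}
A. Masuoka,
\emph{On Hopf algebras with cocommutative coradicals},
J. Algebra \textbf{144} (1991), 451--466.

\bibitem{WZZ15}
D.-G. Wang, J.~J. Zhang and G. Zhuang,
\emph{Connected Hopf algebras of Gelfand--Kirillov dimension four},
Trans. Amer. Math. Soc. \textbf{367} (2015), 5597--5632.

\bibitem{XH26}
R. Xiong and N. Hu,
\emph{Hopf quotients of iterated Hopf Ore extensions and prime-index towers},
arXiv:2612.12988.

\bibitem{YZ26}
B.-F. Yu and G.-S. Zhou,
\emph{The structure of iterated Hopf Ore extensions},
arXiv:2607.28234.

\bibitem{Zh24}
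G.-S. Zhou,
\emph{Coideal subalgebras of pointed and connected Hopf algebras},
arXiv:2301.02139.

\bibitem{ZSL20}
G.-S. Zhou, Y. Shen and D.-M. Lu,
\emph{The structure of connected (graded) Hopf algebras},
Adv. Math. \textbf{372} (2020), 107292.

\bibitem{Zh13}
G. Zhuang,
\emph{Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension},
J. Lond. Math. Soc. (2) \textbf{87} (2013), 877--898.

\end{thebibliography}

\end{document}
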